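\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\pr}{{\mathbf P}}
\newcommand{\E}{{\mathbf E}}
\newcommand{\Q}{{\mathbf Q}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\Ex}{{\mathcal E}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\osc}{\operatorname{osc}}

\begin{document}

\title[Self-avoiding integrated random walks]{Invariance Principles for Integrated Random Walks Conditioned to Avoid Themselves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S(n)$ be a centered planar random walk with finite, non-degenerate covariance, and let $T(n)=S(1)+\ldots+S(n)$. We show that the probability that the polygonal line through $T(0),\ldots,T(n)$ does not meet itself is regularly varying, with an exponent which does not depend on the steps. We prove invariance principles for the self-avoiding meander and bridge. With $2+\delta_0$ moments we obtain an exact power law, construct the infinite self-avoiding chain and find its scaling limit. All this remains true if each self-intersection is only penalized by a factor $q\in(0,1)$. The exponent $\zeta(q)$ is strictly decreasing in $q$, and $\zeta(q)^2\sim(1-q)/(4\sqrt3\,\pi)$ as $q\nearrow1$.
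\end{abstract}

\maketitle

\section{Introduction, main results and discussion}

Much of the interest in integrated random walks comes from polymers. A chain whose energy depends on its discrete Laplacian is an integrated random walk, and it is the standard model of a polymer which resists bending. See \citet{cd}, and \citet{rmr} for the planar chain.

The interaction of this polymer with a wall is well understood. The probability to stay positive is of order $n^{-1/4}$ (\citet{sinai}, \citet{ddg}). Under a moment of order larger than two, \citet{dw} found its exact asymptotics, and \citet{bdw} proved invariance principles for the meander, the bridge and the $h$-transform. In this paper we carry out the same program for the other basic constraint on a polymer: it cannot pass through itself. The relevant dimension is two. On the line a simple path is just a monotone one, and in three or more dimensions integrated Brownian motion is simple almost surely. We know of no earlier result on the planar problem, not even on the existence of an exponent.

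For the ordinary planar self-avoiding walk one predicts a power law with a universal exponent, an infinite walk and a universal scaling limit, see \citet{ms}. We prove the three analogous statements for the Laplacian chain with general steps, without a small parameter. In one respect the two models differ. Weakly and strictly self-avoiding walks are expected to have the same exponents, whereas here the exponent changes continuously with the strength of the repulsion.

The methods used for positivity rest on monotonicity, or on a killed Markov chain and an explicit harmonic function. Self-avoidance depends on the whole past, and none of these tools is available. We show instead that the limit process has an exact renewal structure along the scales of its \emph{speed}. Interactions between distant scales are then harmless, because they are less likely than the cheapest obvious way to avoid all intersections, which is to keep one coordinate of the velocity positive.

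Several ideas are borrowed. Separation lemmas and loss of memory across scales come from the theory of intersection exponents, see \citet{lsw}, \citet{lv} and, for random walks, \citet{shiraishi}. The decomposition into irreducible pieces is modelled on \citet{kesten}, and the mass gap on \citet{cc}. As in \citet{dwcones} and \citet{bdw}, rates of convergence come from strong approximation.

\subsection{Assumptions on the random walk}
We identify $\R^2$ with $\C$. Let $X_1,X_2,\ldots$ be i.i.d. centered random vectors with identity covariance matrix. Linear maps preserve self-intersections, so this covers every non-degenerate covariance. Fix $y\in\C$, let $\F_n=\sigma(X_1,\ldots,X_n)$, and put
\[
S(n)=y+X_1+\ldots+X_n,\qquad S(t)=S(\lceil t\rceil),\qquad T(t)=\int_0^tS(s)\,ds .
\]
Thus $T$ is the polygonal line through the points of the integrated walk, and $S$ is its velocity.

A \emph{crossing} of a curve with velocity $v$ is a pair of real times $s<u$ with $\int_s^uv=0$. Let $N[a,b]$ be the number of crossings with $a\le s<u\le b$. Fix $q\in[0,1)$ and define, with $0^0=1$ and $q^\infty=0$,
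\[
\omega[a,b]=q^{N[a,b]},\qquad \omega_t=\omega[0,t],\qquad
\omega^a_t=q^{\#\{\text{crossings }(s,u):\ a<u\le t\}} .
\]
We constantly use that
\[
\omega_t=\omega_a\,\omega_t^a,\qquad \omega[a,c]\le\omega[a,b]\,\omega[b,c]\le1 .
\]
The partition function and the polymer measure are
\[
Z_n=Z_n(y)=\E[\omega_n],\qquad d\Q_n=\frac{\omega_n}{Z_n}\,d\pr .
\]
For $q=0$, $Z_n$ is the probability that $T$ is injective on $[0,n]$, and $\Q_n$ is the conditional law given this event.

\subsection{On the continuous time limits}
The planar Kolmogorov diffusion is $W=(U,V)$, where $V$ is a planar Brownian motion and $U_t=\int_0^tV_s\,ds$. We call it \emph{standard} if $V_0=1$, and then write $Z^{bm}_t=\E[\omega_t]$. We identify $W$ with its velocity and set $V^{(t)}=(t^{-1/2}V_{ts})_{s\le1}$.

The role of a starting point is played by a \emph{history}, that is, a continuous function $\gamma:[0,t_\gamma]\to\C$, where $t_\gamma\ge0$. Under $\pr_\gamma$ the velocity equals $\gamma$ up to time $t_\gamma$ and is a Brownian motion afterwards. The size of a history is $\alpha(\gamma)=\max\{\sqrt{t_\gamma},\sup|\gamma|\}$, and we assume that it is positive.

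Let $\Ex_t$ be the event that the tip is \emph{exposed} at time $t$: for some sign $\varsigma$,
\[
\varsigma\re U_t=\max_{s\le t}|\re U_s|\ge t^{3/2},\qquad \varsigma\re V_t\ge t^{1/2}.
\]
We use the same notation for the walk. Let $\mathcal T$ be the class of bounded Lipschitz functions $F:C[0,1]\to\C$ such that $F(e^{i\theta}v)=e^{ip\theta}F(v)$ for some $p\in\Z$ and all $\theta,v$. Taking Fej\'er means over rotations, one sees that $\mathcal T$ determines probability measures.

\begin{proposition}\label{prop:main}
There exist $\zeta=\zeta(q)\in[0,\frac12]$, a rotation invariant probability measure $\mu$ on $C[0,1]$ and a function $h$ of histories, $0\le h\le C\alpha^{2\zeta}$, with the following properties.
\begin{enumerate}
\item[(a)] For every $F\in\mathcal T$ there are $\beta\in(0,\frac12]$ and $C$ such that, for all $\gamma$ and $t>t_\gamma$,
\[
\Big|t^\zeta\,\E_\gamma\big[\omega_t^{t_\gamma}F(V^{(t)})\big]-h(\gamma)\mu[F]\Big|
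\le C\alpha(\gamma)^{2\zeta+2\beta}\,t^{-\beta}.
\]
\item[(b)] For every $M$, the function $h$ is bounded away from zero on the histories with $t_\gamma=1$ and $\alpha(\gamma)\le M$ which belong to $\Ex_1$.
\item[(c)] $c\le t^\zeta Z_t^{bm}\le C$ for $t\ge1$, with constants which do not depend on $q$.
\end{enumerate}
\end{proposition}

We call $W$ under $\mu$ the \emph{self-avoiding Kolmogorov meander}. The next statement concerns the unconditioned diffusion.

\begin{proposition}\label{prop:cross}
Let $\varkappa=1/(2\sqrt3\,\pi)$, and let $\sigma$ be the hitting time of $1$ by a linear Brownian motion started at zero. For the standard diffusion, $N[0,t]/(\log t)^2$ converges in distribution to $\varkappa\sigma/4$ as $t\to\infty$.
\end{proposition}

\subsection{Main results}
Let $S^{(n)}\in C[0,1]$ be the linear interpolation of the values $S^{(n)}(k/n)=n^{-1/2}S(k)$, and let $X^{(n)}(t)=(n^{-3/2}T(nt),S^{(n)}(t))$. The first two theorems need no moments beyond the second.

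\begin{theorem}\label{thm:meander}
The sequence $Z_n$ is regularly varying of index $-\zeta(q)$. Under $\Q_n$ the process $X^{(n)}$ converges weakly to the self-avoiding Kolmogorov meander. For $q=0$ the limit $U$ is almost surely a simple $C^1$ curve, whose velocity vanishes only at time zero.
\end{theorem}

For bridges we assume that $X_1$ takes values in a lattice $\Lambda$ and is strongly aperiodic, which means that it is not supported on a coset of a proper sublattice. The next theorem treats the chain which is clamped at both ends.

\begin{theorem}\label{thm:bridge}
Let $y,y',x_n\in\Lambda$ with $n^{-3/2}x_n\to x\ne0$, and put $\mathcal B_n=\{T(n)=x_n,\ S(n+1)=y'\}$. Then
\[
\E[\omega_n\mid\mathcal B_n]\sim\psi(x)\,Z_n(y)\,Z_n(-y'),\qquad 0<\psi(x)<\infty,
\]
and $X^{(n)}$ converges weakly under $\Q_n(\,\cdot\mid\mathcal B_n)$. The constant $\psi(x)$ and the limit process depend only on $x$ and $q$.
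\end{theorem}

With a slightly higher moment we get the exact asymptotics and the infinite chain. Its scaling limit is the $h$-transform.

\begin{theorem}\label{thm:h}
Assume that $\E|X_1|^{2+\delta_0}<\infty$ for some $\delta_0>0$. There are $C_0,c>0$ such that
\[
Z_n=C_0\,n^{-\zeta(q)}\big(1+O(n^{-c})\big).
\]
Moreover, there is a probability measure $\Q_\infty$ with
\begin{equation}\label{eq:tv}
\sup_{A\in\F_k}|\Q_n(A)-\Q_\infty(A)|\le C(k/n)^c,\qquad 1\le k\le n .
\end{equation}
Under $\Q_\infty$ the process $X^{(n)}$ converges weakly to $W$ under the measure $h\,d\mu$.
\end{theorem}

Our last theorem shows that the exponent is not trivial, and that different values of $q$ belong to different universality classes.

\begin{theorem}\label{thm:exp}
The function $\zeta$ is continuous and strictly decreasing on $[0,1)$ and real analytic on $(0,1)$. It satisfies $0<\zeta(q)<\frac12$ and
\[
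\zeta(q)\sim\sqrt{\frac{1-q}{4\sqrt3\,\pi}},\qquad q\nearrow1 .
\]
\end{theorem}

The exponent is characterized by equation \eqref{eq:kesten} below, but we have no closed formula for $\zeta(0)$. We also leave open the case $x=0$ of Theorem~\ref{thm:bridge}, and whether Theorem~\ref{thm:h} holds with two moments only.

Sections \ref{sec:meander}--\ref{sec:exp} deduce the theorems from the results on the diffusion. These are proved in Sections \ref{sec:kolmo} and \ref{sec:props}, which use only Lemmas \ref{lem:sep} and \ref{lem:general} from the earlier sections.

\paragraph{\bf Notation.} The letters $c,C$ stand for positive constants, not always the same ones, and $f\asymp g$ means $cg\le f\le Cg$. We write $B(x,r)$ for a closed disc, $v\times w$ for the determinant of two vectors, and $\osc_rv=\sup_{|s-u|\le r}|v(s)-v(u)|$.

\section{Proof of convergence towards the meander}\label{sec:meander}

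\subsection{A separation lemma}
A self-avoiding curve can trap itself. We first show that with a fixed probability it does not.

\begin{lemma}\label{lem:sep}
There are $c,C,n_0$, not depending on $q$, such that for $1\le m\le n$
\begin{align}
\E[\omega_n;\Ex_n]&\ge c\sqrt{m/n}\,Z_m\qquad\text{if }n\ge n_0,\label{eq:sep}\\
Z_n\ge cn^{-1/2},&\qquad Z_m\le C\sqrt{n/m}\,Z_n,\label{eq:ratio}\\
\E\Big[\sup_{s\le n}\omega_s|S(s)|^2\Big]&\le CnZ_n .\label{eq:moment}
\end{align}
The laws of $S^{(n)}$ under $\Q_n$ are tight, and their limit points start at zero. The same statements hold for the standard diffusion, with real $m,n$.
\end{lemma}

\begin{proof}
The proof is the same in both cases. For the walk, all times below are integers. Put $\Gamma_n=\E[\omega_n;\Ex_n]$. Let $\sigma_r$ be the first time $t$ at which, for some sign $\varsigma$,
\[
\varsigma\re T(t)=\max_{s\le t}|\re T(s)|,\qquad\varsigma\re S(t)\ge r .
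\]
No crossing is completed after $\sigma_r$ as long as $\varsigma\re S$ stays positive.

Let $1\le r\le\sqrt n$ and $\sigma_r\le n/2$. A centered walk with finite variance, started at height $r$, stays positive for $n$ steps with probability at least $cr/\sqrt n$, see \citet[Lemma 3.3]{pp}. By the central limit theorem, with probability at least $c$ the process $\varsigma\re(S(\cdot)-S(\sigma_r))$ exceeds $\sqrt n$ at time $n$ and has integral at least $n^{3/2}$ over $[\sigma_r,n]$. Both events are increasing in the increments of this process. Harris' inequality therefore gives, for $n\ge n_0$,
\begin{equation}\label{eq:escape}
\Gamma_n\ge\frac{cr}{\sqrt n}\,\E[\omega_{\sigma_r};\sigma_r\le n/2].
\end{equation}
With positive probability $\sigma_1$ is reached in bounded time with $\re T$ strictly monotone. Hence $\Gamma_n\ge cn^{-1/2}$.

Since $Z$ is decreasing, it suffices to prove \eqref{eq:sep} for $m=4^J\le n/2$ with $J\ge1$. For $0\le i\le J$ put $r_i=2^{J-i}$, $m_i=2^{2J-i}$ and $H_i=\{\sigma_{r_i}\le m_i\}$. Before time $\sigma_r$ the running maximum of $|\re T|$ grows with speed less than $r$. So on $H_i^c$ we have $|\re T|\le m_ir_i$ on $[0,m_i]$.

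The second difference $T(k+2l)-2T(k+l)+T(k)$ depends only on the increments in $(k,k+2l]$. If $l=\lceil C(m_ir_i)^{2/3}\rceil$, its real part exceeds $4m_ir_i$ in modulus with probability at least $\frac12$. Using disjoint intervals of length $2l$ in $[m_i/2,m_i]$, we get
\[
\pr(H_i^c\mid\F_{m_i/2})\le\epsilon_i:=C\exp(-c2^{i/3}).
\]
We decompose according to the smallest $i$ for which $H_i$ occurs. Since $m_i=m_{i-1}/2$, \eqref{eq:escape} yields
\begin{align*}
Z_m&\le\E[\omega_{\sigma_{r_0}};H_0]+\sum_{i=1}^J\epsilon_{i-1}\E[\omega_{\sigma_{r_i}};H_i]+\epsilon_J\\
&\le C\sqrt{\frac nm}\,\Gamma_n\Big(1+\sum_{i\ge1}2^i\epsilon_{i-1}\Big)+\frac C{\sqrt m}\le C\sqrt{\frac nm}\,\Gamma_n .
\end{align*}
This proves \eqref{eq:sep}, and \eqref{eq:ratio} follows. Next, for $s\le n$,
\[
\omega_s^{1/2}|S(s)|\le\max_{u\le1}|S(u)|+\sum_{j\ge0:\,2^j<n}\omega_{2^j}^{1/2}\max_{2^j\le u\le2^{j+1}}|S(u)-S(2^j)| .
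\]
By Doob's inequality and \eqref{eq:ratio}, the $j$-th term has $L^2$-norm at most $C(2^jZ_{2^j})^{1/2}\le C(2^jn)^{1/4}Z_n^{1/2}$. Summation gives \eqref{eq:moment}.

Finally, let $m=\lceil\eta n\rceil$. By \eqref{eq:ratio} and \eqref{eq:moment}, $\Q_n[\max_{s\le m}|S(s)|^2]\le C\sqrt{mn}$. Moreover $\Q_n\le C\eta^{-1/2}\Q_m$, and under $\Q_m$ the increments after time $m$ have their original law. Tightness now follows from Donsker's theorem.
\end{proof}

\subsection{Stability of crossings}
For a continuous velocity $v$ put $G(s,u)=\int_s^uv$. This is a $C^1$ map with $|\det DG(s,u)|=|v(s)\times v(u)|$. A crossing is \emph{transversal} if this determinant is not zero. Below, $\tilde v$ denotes a measurable function with $\sup|\tilde v-v|\le\eta$. Clearly,
\begin{equation}\label{eq:diag}
|v(u)|>\osc_\delta v+\eta\quad\Longrightarrow\quad\tilde v\text{ has no crossing }(s,u)\text{ with }u-s\le\delta .
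\end{equation}

\begin{lemma}\label{lem:stable}
Let $v\in C[0,1]$, let $\Omega\subset\{0\le s<u\le1\}$ be compact, and let $\eta,r>0$. Assume that every $z\in\Omega$ with $|G(z)|\le\eta$ satisfies
\[
B(z,r)\subset\Omega,\qquad\|DG(z)^{-1}\|\,(\osc_rv+\eta)\le\tfrac14 .
\]
Then $v$ and $\tilde v$ have the same finite number of crossings in $\Omega$.
\end{lemma}

\begin{proof}
Let $G_\theta$ correspond to the velocity $v+\theta(\tilde v-v)$, $\theta\in[0,1]$. A zero $z\in\Omega$ of $G_\theta$ has $|G(z)|\le\eta$. So for every $\theta'$ the map $\mathrm{id}-DG(z)^{-1}G_{\theta'}$ is $\frac12$-Lipschitz on $B(z,r)$. Hence $G_{\theta'}$ has at most one zero in this disc, and for $\theta'$ close to $\theta$ it has a zero close to $z$. In particular $G_\theta$ has finitely many zeros. By compactness, for $\theta'$ close to $\theta$ all zeros of $G_{\theta'}$ lie in these discs. The number of zeros is thus locally constant in $\theta$.
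\end{proof}

If all crossings in $\Omega$ are transversal and none lies on $\partial\Omega$, then the assumption of the lemma holds for suitable small $r$ and $\eta$. This is the typical situation.

\begin{lemma}\label{lem:general}
Fix a history $\gamma$ and $t\ge0$. Then $\pr_\gamma$-almost surely $V$ has no zero in $(t_\gamma,\infty)$, and every crossing $(s,u)$ with $u>t_\gamma$ is transversal and satisfies $s\ne t$, $u\ne t$.
\end{lemma}

\begin{proof}
Planar Brownian motion does not hit points. For the other claims it is enough to fix rationals $t_\gamma<a<b$ and to consider $s\le a$, $u\ge b$. Let $\chi$ be a smooth function with support in $(a,b)$ and integral one. Adding $w\chi$ to $V$, where $w\in\C$, turns $G$ into $G+w$ on this region. The claims fail for $V+w\chi$ only if $-w$ is a critical value of $G$ or lies in the image of one of two lines. By Sard's theorem such $w$ form a null set. By Fubini's theorem, for some $w$ the claims hold almost surely for $V+w\chi$. By the Cameron--Martin theorem the law of this process is equivalent to that of $V$.
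\end{proof}

\subsection{Proof of Theorem \ref{thm:meander}}
Let $m\to\infty$ and $n/m\to R>1$ along a sequence on which the law of $S^{(m)}$ under $\Q_m$ converges to some $\nu$. Put $\pr_\nu=\int\nu(d\gamma)\pr_\gamma$. We claim that
\begin{equation}\label{eq:joint}
(S^{(m)},S^{(n)},\omega_n^m)\text{ under }\Q_m\quad\Longrightarrow\quad(V^{(1)},V^{(R)},\omega^1_R)\text{ under }\pr_\nu .
\end{equation}
By the theorems of Donsker and Skorokhod, we may assume that $m^{-1/2}S(m\,\cdot)$ converges almost surely and locally uniformly to a process $V$ with law $\pr_\nu$. By \eqref{eq:ratio}, $\Q_m\le C\Q_{\lfloor m/2\rfloor}$. Passing to a further subsequence, we see that $\pr_\nu$ is absolutely continuous with respect to a mixture of measures $\pr_\gamma$ with $t_\gamma=\frac12$. So Lemma~\ref{lem:general} applies to all crossings with $u\ge1$. By \eqref{eq:diag} and Lemma~\ref{lem:stable}, for every fixed $R'>1$ the number of crossings with $m<u\le R'm$ is eventually equal to the corresponding finite number for $V$. For $V$ this number is almost surely constant for $R'$ near $R$. This proves \eqref{eq:joint}.

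By Lemma~\ref{lem:sep}, and because $\Ex_1$ is closed, we have $\nu[\alpha^2]\le C$ and $\nu(\Ex_1,\alpha\le M)\ge c$, with constants which do not depend on $\nu$. Hence $\nu[h]\ge c$ by Proposition~\ref{prop:main}(b). For $F\in\mathcal T$, \eqref{eq:joint} and Proposition~\ref{prop:main}(a) give
\[
\frac{\E[\omega_nF(S^{(n)})]}{Z_m}\to\E_\nu\big[\omega_R^1F(V^{(R)})\big]
=R^{-\zeta}\nu[h]\big(\mu[F]+O(R^{-\beta})\big).
\]
Take $m=\lfloor n/R\rfloor$ and $a\ge1$. We divide by the same relation with $F=1$, which we also apply to $\lfloor an\rfloor$ in place of $n$. Every sequence has a subsequence of the above kind, so
\[
\limsup_{n\to\infty}\Big(\big|\Q_n[F(S^{(n)})]-\mu[F]\big|+\Big|\frac{Z_{\lfloor an\rfloor}}{Z_n}-a^{-\zeta}\Big|\Big)=O(R^{-\beta}).
\]
Letting $R\to\infty$, we obtain the regular variation and, by tightness, the convergence of $S^{(n)}$. The convergence of $X^{(n)}$ follows by integration.

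We may now take $\nu=\mu$ in \eqref{eq:joint}. This gives $\mu[F]=R^\zeta\E_\mu[\omega_R^1F(V^{(R)})]$ for all $R>1$. Therefore, $\mu$-almost surely, $V$ has no zero in $(0,1]$ and, if $q=0$, there is no crossing. \qed

\section{Proof of invariance principle for bridges}

\emph{Time reversal.} On $\mathcal B_n$ the curve $\tilde T(t)=T(n-t)-x_n$ has velocity $\tilde S(k)=-S(n+1-k)$. This velocity starts at $-y'$ and has the steps $X_{n+1},X_n,\ldots$. So the reversed curve is an integrated walk of the same kind. We write $Z_n'=Z_n(-y')$.

\emph{Local limit theorem.} Let $p_t$ be the transition density of $W$, and let $|\Lambda|$ be the covolume of $\Lambda$. Uniformly in $y,z,v\in\Lambda$,
\begin{equation}\label{eq:llt}
n^4\,\pr(T(n)=z,S(n)=v)=|\Lambda|^2p_1\Big(0,\frac y{\sqrt n};\frac z{n^{3/2}},\frac v{\sqrt n}\Big)+o(1).
\end{equation}
This follows from Fourier inversion and the central limit theorem, once we have an integrable majorant. In coordinates dual to a basis of $\Lambda$, the characteristic function of $X_1$ is bounded in modulus by $\exp(-c\sum_{i=1,2}(1-\cos\theta_i))$. The majorant is therefore provided by the inequality
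\[
\sum_{j=1}^n\big(1-\cos(b+ja)\big)\ge c\min\{n,\ n^3a^2+nb^2\},\qquad|a|,|b|\le\pi,\ n\ge2 .
\]
To check it, note that $|\sum_je^{ija}|\le n-c\min\{n,n^3a^2\}$, which suffices if $|b|\le2n|a|$. Otherwise every term is at least $cb^2$.

By \eqref{eq:llt}, a bridge of $(T,S)$ whose rescaled end points converge tends weakly to the corresponding bridge of $W$. Indeed, on any initial fraction of the time interval, its density with respect to the free walk converges uniformly to a bounded continuous function of the rescaled state. By time reversal the same is true on any final fraction.

\begin{proof}[Proof of Theorem \ref{thm:bridge}]
Fix $\eta\in(0,\frac13)$, put $m=\lfloor\eta n\rfloor$, and define the finite measure
\[
M_n[\,\cdot\,]=\frac{\E\big[\omega[0,m]\,\omega[n-m,n]\ \cdot\ \big|\,\mathcal B_n\big]}{Z_nZ_n'} .
\]
We condition on the first $m$ and the last $m$ of the steps $X_1,\ldots,X_{n+1}$. Theorem~\ref{thm:meander} applies to the two ends, and \eqref{eq:llt} to the middle. It follows that the law of $S^{(n)}$ under $M_n$ converges to a finite measure $M_\infty$, which does not depend on the steps. It is described as follows. Take two independent meanders of length $\eta$, and reverse the second one so that it ends at $x$. Join them by a bridge of $W$. Weight the result by $\eta^{-2\zeta}p_{1-2\eta}/p_1(0,0;x,0)$, where $p_{1-2\eta}$ is evaluated at the end points of this bridge.

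We have $\omega_n=\omega[0,m]\,\omega[n-m,n]\,q^{N'}$, where $N'$ counts the crossings with $s<n-m$ and $u>m$. To pass to the limit in $N'$, let $\eta'<\eta$ and $m'=\lfloor\eta'n/2\rfloor$. Replace $m$ by $m'$ in the two weights, which increases them, and apply \eqref{eq:llt} between the times $(1-\eta')n$ and $n-m'$. This shows that $M_n\le C_{\eta'}\Q_{m'}$ on $\F_{\lfloor(1-\eta')n\rfloor}$. Hence, under $M_\infty$, the conclusions of Lemma~\ref{lem:general} hold for the crossings with $u<1$. By time reversal they hold for those with $s>0$. The pair $(0,1)$ is not a crossing, since $x\ne0$. As in the proof of \eqref{eq:joint} we conclude that, for bounded continuous $F$,
\[
\frac{\E[\omega_nF(S^{(n)})\mid\mathcal B_n]}{Z_nZ_n'}\to M_\infty\big[q^{N'}F\big].
\]

It remains to see that $\psi(x):=M_\infty[q^{N'}]$ is positive. By the last display it does not depend on $\eta$, so we may take $\eta$ small. By rotation invariance we may assume $x>0$. Recall that $\mu(\Ex_1,\alpha\le M)>0$. So with positive probability both end pieces have diameter less than $x/3$, the first ends at its rightmost point, the second begins at its leftmost point, and $\re V>0$ at these two points. The Gaussian bridge between them has $\re V>0$ throughout with positive probability, and then $N'=0$.
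\end{proof}

\section{Proof of convergence of $h$-transforms}

\subsection{A quantitative form of stability}
The number of crossings is unstable when the velocity comes close to zero, and the probability of this event is only logarithmically small. The \emph{weight} is nevertheless stable, because a curve which almost stops makes many loops.

\begin{lemma}\label{lem:quant}
Let $V$ be a planar Brownian motion on $[0,1]$ with $|V_0|\le1$, and let $a\in[0,1]$. Outside an event of probability $C\eta^c$, the weights $\omega_1^a$ of $V$ and of every $\tilde v$ with $\sup|\tilde v-V|\le\eta$ differ by at most $C\eta^c$. The constants depend only on $q$.
\end{lemma}

\begin{proof}
Let $\eta$ be small, $\delta=\eta^{1/200}$ and $r=\eta^{1/2}$. Outside an event of probability $C\delta$ we have $\sup|V|\le1/\delta$, and $\osc_xV\le x^{2/5}$ for all $x\le\delta$. We work under these conditions.

Let $\Omega=\{0\le s\le u-\delta,\ a\le u\le1\}$. Call $z=(s,u)\in\Omega$ bad if $|G(z)|\le\eta$, and either $z$ is within distance $r$ of $\partial\Omega$ or $|V_s\times V_u|\le\eta^{1/10}$. At the point of $\eta\Z^2$ nearest to a bad point we have $|G|\le3\eta/\delta$, and in the second case also $|V_s\times V_u|\le2\eta^{1/10}$.

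Given $V_s$, the density of $G(s,u)$ is at most $C\delta^{-3}$. So the bound on $G$ has conditional probability at most $C\eta^2\delta^{-5}$. There are $O(r\eta^{-2})$ grid points near $\partial\Omega$, and they contribute $Cr\delta^{-5}$. At the other grid points, either $|V_s|\le\eta^{1/20}$, or the component of $V_u$ orthogonal to $V_s$ is at most $2\eta^{1/20}$ in modulus. Given $V_s$ and $G(s,u)$, this component is Gaussian with variance $(u-s)/4$. Each such point thus contributes at most $C\eta^2\delta^{-5}\eta^{1/20}(s^{-1/2}+\delta^{-1/2})$. In total, a bad point exists with probability at most $C\eta^{1/20}\delta^{-6}=C\eta^{1/50}$.

If there is no bad point, then $\|DG^{-1}\|\le2\delta^{-1}\eta^{-1/10}$ wherever $|G|\le\eta$, while $\osc_rV\le\eta^{1/5}$. So Lemma~\ref{lem:stable} applies. If moreover $|V|>\delta^{1/3}$ on $[a,1]$, the two weights are equal by \eqref{eq:diag}.

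Suppose now that $|V|\le\delta^{1/3}$ at some time in $[a,1]$. After the first such time, let $t_k$ be the hitting time of $\delta^{1/3}e^k$ by $|V|$, for $0\le k\le\frac16\log(1/\delta)$. All these times precede $1$ unless $|V_1|\le\delta^{1/6}$, which has probability at most $\delta^{1/3}$. The normalized pieces $V(t_k+|V_{t_k}|^2\,\cdot)/V_{t_k}$ between $t_k$ and $t_{k+1}$ are i.i.d. The velocity $\frac15+\frac45e^{is}$, $s\le2\pi$, traces a trochoid with a transversal crossing. By Lemma~\ref{lem:stable}, every velocity within some distance $2\eta_0$ of it has a crossing. Each piece starts by following it within distance $\eta_0$ with a fixed positive probability. Outside an event of probability $C\delta^c$, at least $c\log(1/\delta)$ pieces do so. Since $\eta\delta^{-1/3}\le\eta_0$, both weights are then at most $q^{c\log(1/\delta)}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:h}}
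We use the following strong approximation, see \citet[Lemma 17]{dwcones}. If $\E|X_1|^{2+\delta_0}<\infty$, there is $\kappa>0$ such that for every $n$ the walk can be coupled with a Brownian motion $V$, $V_0=y$, so that
\begin{equation}\label{eq:coupling}
\pr\Big(\sup_{s\le n}|S(s)-V_s|>n^{1/2-\kappa}\Big)\le Cn^{-\kappa}.
\end{equation}

\begin{lemma}\label{lem:step}
For $1\le k\le n\le n'\le2n$ and every $\F_k$-measurable $f$ with $|f|\le1$,
\[
\big|(n')^\zeta\,\E[f\omega_{n'}]-n^\zeta\,\E[f\omega_n]\big|\le C(k/n)^c\,n^\zeta Z_n .
\]
\end{lemma}

\begin{proof}
Let $R=(n/k)^\theta$ with a small $\theta\in(0,\frac14)$. We may assume that $R$ is large, since otherwise the bound is trivial. Put $m=\lceil n/R\rceil$ and $m'=\lceil n/R^2\rceil\ge k$.

Apply \eqref{eq:coupling} separately on $[m',m]$ and on $[m,2n]$, so that the two couplings are independent of each other and of $\F_{m'}$. This gives a Kolmogorov diffusion $(U,V)$ on $[m',2n]$, started at $(T(m'),S(m'))$. Let $\mathcal C$ be the event that the first coupling succeeds. Both succeed with probability $1-O(n^{-\kappa/2})$. If $\theta<\kappa/3$, we then have
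\[
|S-V|\le Cn^{1/2-\kappa},\qquad|T-U|\le(m')^{3/2}\qquad\text{on }[m',2n].
\]

Let $\tilde\omega_{n'}$ be the weight of the crossings of $V$ with $s\ge m'$ and $m<u\le n'$, and let $L=\max_{s\le m'}|S(s)|/\sqrt{m'}$. If the walk has a crossing with $s\le m'$ and $m<u\le n'$, then $U$ visits $B(0,(L+1)(m')^{3/2})$ after time $m$. By Lemma~\ref{lem:hit} below, this has conditional probability at most $C(1+L^2)R^{-3/2}$ given $\F_{m'}$. If $L\le R/2$, the remaining crossings are covered by Lemma~\ref{lem:quant}, applied to the rescaled interval $[m',n']$. Hence, for $\theta$ small enough,
\[
\E\big[\,|\omega^m_{n'}-\tilde\omega_{n'}\mathbf 1_{\mathcal C}|\ \big|\ \F_{m'}\big]\le C(1+L^2)R^{-3/2}.
\]
For $L>R/2$ this bound is trivial. Using $\omega_m\le\omega_{m'}$, \eqref{eq:moment} and $Z_{m'}\le CRZ_n$, we obtain
\[
\E[f\omega_{n'}]=\E[f\omega_m\mathbf 1_{\mathcal C}\,\tilde\omega_{n'}]+O(R^{-1/2}Z_n).
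\]

Now regard $V$ on $[m',m]$ as a history $\gamma$. On $\mathcal C$ we have $\sqrt{m-m'}\le\alpha(\gamma)\le\sqrt m+\max_{s\le m}|S(s)|$. We apply Proposition~\ref{prop:main}(a) with $F=1$ and $t=n'-m'$, and then \eqref{eq:moment}. This gives
\[
(n')^\zeta\,\E[f\omega_m\mathbf 1_{\mathcal C}\,\tilde\omega_{n'}]=\E[f\omega_m\mathbf 1_{\mathcal C}\,h(\gamma)]+O(R^{-\beta}m^\zeta Z_m).
\]
By Theorem~\ref{thm:meander} the sequence $n^\zeta Z_n$ is slowly varying, so $m^\zeta Z_m\le CR^{\beta/2}n^\zeta Z_n$. The main term does not depend on $n'\in[n,2n]$, and the lemma follows.
\end{proof}

Take first $f=1$ and $k=1$. Then $n^\zeta Z_n$ changes by a factor $1+O(n^{-c})$ between $n$ and any $n'\le2n$. These errors are summable along powers of two, which proves the asymptotics of $Z_n$ with $C_0\in(0,\infty)$.

Summing Lemma~\ref{lem:step} for general $f$, we get $|\Q_{n'}[f]-\Q_n[f]|\le C(k/n)^c$ for all $n'\ge n$. So $\Q_n$ converges in total variation on every $\F_k$. The limits are consistent, and they define a measure $\Q_\infty$ which satisfies \eqref{eq:tv}.

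Finally, let $F$ be bounded and continuous, and let $R>1$ be an integer. By Theorem~\ref{thm:meander} and \eqref{eq:joint},
\[
\Q_{Rn}[F(S^{(n)})]=\frac{Z_n}{Z_{Rn}}\Q_n\big[F(S^{(n)})\,\omega^n_{Rn}\big]\to\int F(\gamma)\,R^\zeta\E_\gamma[\omega_R^1]\,\mu(d\gamma).
\]
The right hand side equals $\mu[Fh]+O(R^{-\beta})$. By \eqref{eq:tv}, the left hand side equals $\Q_\infty[F(S^{(n)})]+O(R^{-c})$. Letting $R\to\infty$ completes the proof. \qed

\section{Properties of the exponent}\label{sec:exp}

\begin{proof}[Proof of Theorem \ref{thm:exp}]
By Proposition~\ref{prop:main}(c),
\begin{equation}\label{eq:unif}
|\zeta(q)\log t+\log Z_t^{bm}|\le C,\qquad t\ge1,\ q\in[0,1).
\end{equation}
So $\zeta$ is a uniform limit of continuous functions of $q$.

Let $q=e^{-b}$ and $\log t=a/\sqrt b$, with $a>0$ fixed. As $b\searrow0$, Proposition~\ref{prop:cross} gives
\[
Z_t^{bm}\to\E\big[e^{-a^2\varkappa\sigma/4}\big]=e^{-a\sqrt{\varkappa/2}} .
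\]
By \eqref{eq:unif}, all limit points of $\zeta(q)/\sqrt b$ are within $C/a$ of $\sqrt{\varkappa/2}$. Letting $a\to\infty$, we obtain the asymptotics as $q\nearrow1$.

By \eqref{eq:kesten} below, $\lambda=2\zeta(q)$ solves $\Psi(q,\lambda)=1$, where
\[
\Psi(q,\lambda)=\sum_{l\ge1}e^{\lambda l}\,\E\big[q^{N[0,\tau_l]};\mathcal I_l\big]
\]
and the events $\mathcal I_l$ do not depend on $q$. This is a power series in $q$ and $e^\lambda$ with non-negative coefficients. It depends on $q$, since we have just seen that $\zeta$ is not constant. So it is strictly increasing in both variables where it is finite. Hence $\zeta$ is strictly decreasing, and therefore positive.

Let $q\in(0,1)$. The series converges at $(1,-1)$. By Lemma~\ref{lem:gap} it converges at $(q,\lambda')$ for some $\lambda'>2\zeta(q)$. By H\"older's inequality it converges in a neighborhood of $(q,2\zeta(q))$. Analyticity follows from the implicit function theorem.

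It remains to show that $\zeta(0)<\frac12$. Take Gaussian steps and $y=0$. If the convex hull of $S(1),\ldots,S(n)$ does not contain the origin, then some projection of $T$ is strictly increasing, and $T$ is simple. By \citet[Theorem 1]{vz}, this event has probability asymptotic to $\log n/\sqrt{\pi n}$. Theorem~\ref{thm:h} now excludes $\zeta(0)=\frac12$.
\end{proof}

\section{On the Kolmogorov diffusion conditioned to avoid itself}\label{sec:kolmo}

Unless stated otherwise, the diffusion is standard in this section.

\subsection{Auxiliary lemmas}
Given $V_0$, the variable $U_s$ is Gaussian with variance $s^3/3$ in each coordinate, and
\begin{equation}\label{eq:regress}
V_s=V_0+\frac3{2s}(U_s-sV_0)+\xi ,
\end{equation}
where $\xi$ is centered Gaussian, independent of $U_s$, with variance $s/4$ in each coordinate.

\begin{lemma}\label{lem:hit}
For all $V_0,x\in\C$ and $r,t>0$,
\[
\pr\big(U_s\in B(x,r)\text{ for some }s\ge t\big)\le C\big(1+|V_0|/\sqrt t\,\big)\,r\,t^{-3/2}.
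\]
\end{lemma}

\begin{proof}
We may assume $r\le t^{3/2}$. On this event, either $U_t\in B(x,2r)$, or the curve has length at least $r$ inside $B(x,2r)$ after time $t$. The first alternative has probability at most $Cr^2t^{-3}$. By \eqref{eq:regress}, the expected length is
\[
\int_t^\infty\E\big[|V_s|;U_s\in B(x,2r)\big]ds\le Cr^2\int_t^\infty(|V_0|+\sqrt s)s^{-3}ds .
\]
Markov's inequality finishes the proof.
\end{proof}

We need the Rice formula, see \citet[Theorem 6.2]{aw}. Let $G$ be a Gaussian $C^1$ field from an open subset of $\R^2$ to $\R^2$, with non-degenerate marginals and almost surely without degenerate zeros. Then the intensity of its zeros at $z$ is $\E[|\det DG(z)|\mid G(z)=0]$ times the density of $G(z)$ at zero. By Lemma~\ref{lem:general} this applies to $G(s,u)=U_u-U_s$.

Given $V_s=v$, and with $w=u-s$, the density at zero is $\frac3{2\pi w^3}e^{-3|v|^2/2w}$. By \eqref{eq:regress}, the conditional mean of $|v\times V_u|$ is $|v|\sqrt{w/2\pi}$. Hence, for any $V_0$, the crossings have intensity $\E[\phi_{u-s}(V_s)]\,ds\,du$, where
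\begin{equation}\label{eq:rice}
\phi_w(v)=\frac{3|v|}{(2\pi)^{3/2}w^{5/2}}\,e^{-3|v|^2/2w},\qquad
\int_0^\infty\phi_w(v)\,dw=\frac\varkappa{|v|^2}.
\end{equation}

\begin{lemma}\label{lem:late}
For $t\ge2$, a crossing with $u\in[t,t+1]$ exists with probability at most $Ct^{-1}\log^2t$.
\end{lemma}

\begin{proof}
If $u-s\le1$, then $|V_t|$ is at most the oscillation of $V$ on $[t-1,t+1]$. Comparing both with $\log t$ gives the required bound. Further, $\phi_w\le Cw^{-2}$ and $\int\phi_w(v)dv=C/w$, so that $\E[\phi_w(V_s)]\le C/(w(s+w))$. The expected number of such crossings with $u-s\ge1$ is thus at most $Ct^{-1}\log t$.
\end{proof}

\subsection{Blocks and cuts}
Consider a history with $\alpha(\gamma)\le1$. This includes the standard diffusion. Put
\[
\tau_{-1}=0,\qquad\tau_k=\inf\{t\ge t_\gamma:|V_t|=e^k\},\quad k\ge0 .
\]
\emph{Block} $k$ is the part of the path on $(\tau_k,\tau_{k+1}]$. By scaling and rotation invariance, the normalized blocks $V(\tau_k+e^{2k}\,\cdot)/V_{\tau_k}$, $k\ge0$, are i.i.d. and independent of block $-1$. The durations $d_k=e^{-2k}(\tau_{k+1}-\tau_k)$ satisfy $\pr_\gamma(d_k>x)\le Ce^{-cx}$ for all $k\ge-1$.

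For $\epsilon\in(0,\frac14]$ we place a disc behind the tip,
\[
D_k=D_k^\epsilon=B\big(U_{\tau_k}-\epsilon e^{2k}V_{\tau_k},\ \epsilon e^{3k}\big),
\]
and denote by $D_k^*$ the concentric disc of twice the radius. Let $A_t=A^\epsilon_t$ be the event that $U(0,t]$ does not meet $D_0$, and let $\pi_j(\epsilon)$ be the probability that block $j$ meets $D_0$. Since $\pr(\tau_j<e^j)\le C\exp(-ce^j)$, Lemma~\ref{lem:hit} gives
\begin{equation}\label{eq:return}
\pi_j(\epsilon)\le\pr\big(U[\tau_j,\infty)\text{ meets }D_0\big)\le Ce^{-3j/2}.
\end{equation}
By the same lemma $U$ never returns to the origin. Also, $\re U>0$ shortly after time zero, while $D_0$ lies in the left half plane. Hence $\pi_j(\epsilon)\to0$ as $\epsilon\to0$, and by dominated convergence
\begin{equation}\label{eq:small}
\lim_{\epsilon\to0}\sum_{j\ge0}e^j\pi_j(\epsilon)=0 .
\end{equation}

By accelerating in a straight line, the tip can leave its whole past inside the disc.

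\begin{lemma}\label{lem:steer}
For all $\epsilon$ and $M\ge1$ there are $K$ and $c>0$ with the following property. Let $W$ start at a point with $|U_0|,|V_0|\le M$ and $\re V_0\ge1$. Then, with probability at least $c$, we have $\re V>0$ on $[0,\tau_K]$, and $D_K^\epsilon$ contains $U[0,\tau_K]$, $B(0,2M^3)$ and all discs $B(U_s,3\epsilon|V_s|^3)$ with $s\le\tau_{K-1}$.
\end{lemma}

\begin{proof}
Put $\rho=e^K$. Consider the event that $|V_s-V_0-s/(2\epsilon\rho)|\le\frac12$ for all $s\le3\epsilon\rho^2$. Its probability is positive and does not depend on the starting point. On this event $\re V\ge\frac12$. Writing $s=2\epsilon\rho^2\theta$, we have, uniformly as $K\to\infty$,
\[
V_s=\rho\,(\theta+o(1)),\qquad U_s=\epsilon\rho^3(\theta^2+o(1)).
\]
In units of $\epsilon\rho^3$, the disc $D_K$ has radius one and center $o(1)$. The listed discs lie within distance $e^{-2}+3e^{-3}+o(1)<\frac12$ of the origin. The part of the curve with $\theta\le\frac12$ also lies within distance $\frac12$. For $\theta\ge\frac12$ the distance from $U_s$ to the center increases, and it equals one at time $\tau_K$.
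\end{proof}

Let $a=\tau_j$ for some $j\ge-1$. A level $l$ with $a<\tau_l\le b$ is a \emph{cut} of $[a,b]$ if
\begin{itemize}
\item[(C1)] $D_l$ contains $U[a,\tau_l]$ and all discs $D_i^*$ with $\max\{j,0\}\le i<l$;
\item[(C2)] $U(\tau_l,b]$ does not meet $D_l$.
\end{itemize}
If $l$ is a cut, then $\omega[a,b]=\omega[a,\tau_l]\,\omega[\tau_l,b]$. In this case the cuts of $[a,b]$ are exactly the cuts of $[a,\tau_l]$ together with those of $[\tau_l,b]$, because (C1) forces the discs to be nested. For $j\ge0$, the weight and the cuts of $[\tau_j,\tau_k]$ are functions of the normalized blocks $j,\ldots,k-1$.

Let $\mathcal I_k$ be the event that $A_{\tau_k}$ occurs and $k$ is the only cut of $[0,\tau_k]$. For $k\ge1$ define
\begin{align*}
z_k&=\E[\omega_{\tau_k}],&a_k&=\E[\omega_{\tau_k};A_{\tau_k},\ k\text{ is a cut of }[0,\tau_k]],\\
f_k&=\E[\omega_{\tau_k};\mathcal I_k],&g_k&=\E[\omega_{\tau_k};A_{\tau_k},\ [0,\tau_k]\text{ has no cut}],
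\end{align*}
and put $z_0=a_0=g_0=1$. Then $z_{k+l}\le z_kz_l$ and $a_{k+l}\ge a_ka_l$. Decomposing at the first and at the last cut, we get
\begin{equation}\label{eq:renewal}
a_k=\sum_{l=1}^kf_la_{k-l},\qquad\sum_{l=0}^ka_{k-l}g_l\le z_k .
\end{equation}
Define $\lambda=2\zeta=-\lim k^{-1}\log z_k$. By sub- and supermultiplicativity, $a_k\le e^{-\lambda k}\le z_k$. We write $\hat a_k=e^{\lambda k}a_k$, and similarly $\hat f_k$ and $\hat g_k$.

\begin{lemma}\label{lem:const}
One can fix $\epsilon$ and $k_0$ such that
\[
a_k\asymp z_k\asymp e^{-\lambda k}\quad(k\ge k_0),\qquad\E[\omega_t;A_t]\asymp Z_t^{bm}\asymp t^{-\zeta}\quad(t\ge1).
\]
Neither $\epsilon$, $k_0$ nor the constants depend on $q$. Moreover $\lambda\le1$.
\end{lemma}

\begin{proof}
Let $t=e^{2k}$. Distinguishing the cases $\tau_k>t$ and $\tau_k\le t$, and using \eqref{eq:moment}, we get
\[
z_k\le Z_t^{bm}+t^{-1}\E\Big[\sup_{s\le t}\omega_s|V_s|^2\Big]\le CZ_t^{bm}.
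\]
On $\Ex_t$ we have $\tau_k\le t$. By the independence of the blocks, the last bound and \eqref{eq:ratio},
\[
\E[\omega_t;\Ex_t\setminus A_t]\le\sum_{j\ge0}\pi_j(\epsilon)\,z_{(k-j-1)^+}\le CZ_t^{bm}\sum_{j\ge0}e^j\pi_j(\epsilon).
\]
By \eqref{eq:sep}, \eqref{eq:small} and \eqref{eq:moment}, we can fix $\epsilon$ and $M$ such that, for large $k$,
\[
\E\Big[\omega_t;\ \Ex_t\cap A_t,\ \sup_{s\le t}|V_s|\le M\sqrt t\Big]\ge cZ_t^{bm}.
\]
On this event we rescale $t$ to $1$, change the sign if necessary, and apply Lemma~\ref{lem:steer}. The past and its discs $D_i^*$ lie in $B(0,2M^3)$. Since the tip is exposed, the continuation creates no crossing and does not meet $D_0$. Also, $k+K$ is a cut of $[0,\tau_{k+K}]$. Thus $a_{k+K}\ge cZ_t^{bm}$.

Together with $a_k\le e^{-\lambda k}\le z_k$ and monotonicity in $t$, this proves all the comparisons. The bound $\lambda\le1$ follows from \eqref{eq:ratio}.
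\end{proof}

From now on $\epsilon$ is fixed, and constants may depend on $q$. By \eqref{eq:renewal} and Lemma~\ref{lem:const},
\[
\Big(1-\sum_l\hat f_lx^l\Big)^{-1}=\sum_k\hat a_kx^k\asymp\frac1{1-x},\qquad x\nearrow1 .
\]
Using also the inequality in \eqref{eq:renewal}, we conclude that
\begin{equation}\label{eq:kesten}
\sum_{l\ge1}\hat f_l=1,\qquad\sum_{l\ge1}l\hat f_l<\infty,\qquad\sum_{l\ge0}\hat g_l<\infty .
\end{equation}
The distribution $\hat f$ is aperiodic, since $a_k>0$ for all large $k$.

\subsection{The mass gap}
We show that long stretches without a cut are exponentially rare. The first step gives no rate.

\begin{lemma}\label{lem:window}
Let $E$ be the event that $[0,\tau_k]$ has no cut in $(j,j+\ell]$. There are numbers $\delta_\ell\to0$ such that $\E[\omega_{\tau_k};E]\le\delta_\ell e^{-\lambda k}$ whenever $0\le j\le k-\ell$.
\end{lemma}

\begin{proof}
On $A_{\tau_k}$ we decompose at the last cut $i\le j$, with $i=0$ if there is none. This gives
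\begin{align*}
\E[\omega_{\tau_k};E\cap A_{\tau_k}]&\le\sum_{i=0}^ja_i\Big(g_{k-i}+\sum_{j+\ell-i<l\le k-i}f_lz_{k-i-l}\Big)\\
&\le Ce^{-\lambda k}\sum_{n\ge\ell}\Big(\hat g_n+\sum_{l>n}\hat f_l\Big)=:\delta'_\ell e^{-\lambda k}.
\end{align*}
By \eqref{eq:kesten}, $\delta_\ell'\to0$.

It remains to remove $A_{\tau_k}$. Let $\eta>0$. By \eqref{eq:small} we can choose $\epsilon'$ such that
\[
\E\big[\omega_{\tau_k};(A^{\epsilon'}_{\tau_k})^c\big]\le\sum_{i<k}\pi_i(\epsilon')z_{k-i-1}\le\eta e^{-\lambda k}.
\]
Take $K$ from Lemma~\ref{lem:steer} for $\epsilon'$ and $M=1$. Let the first $K$ blocks behave as in that lemma, and let the next $k$ normalized blocks belong to $E\cap A_{\tau_k}^{\epsilon'}$. The resulting path has the same weight as its last $k$ blocks. It avoids $D_0$, because $D_0\subset D_K^{\epsilon'}$. It has no cut in $(K+j,K+j+\ell]$, because such a cut would be a cut of $[\tau_K,\tau_{K+k}]$. By the first part of the proof,
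\[
\E\big[\omega_{\tau_k};E\cap A_{\tau_k}^{\epsilon'}\big]\le C_\eta\delta_\ell'e^{-\lambda k}.
\]
Since $\eta$ was arbitrary, the lemma follows.
\end{proof}

\begin{lemma}\label{lem:gap}
There is $\beta>0$ such that, for all $n$ and all histories with $\alpha(\gamma)\le1$,
\[
\E_\gamma\big[\omega^{t_\gamma}_{\tau_n};\ [0,\tau_n]\text{ has no cut }l\le n/4\big]\le Ce^{-(\lambda+\beta)n}.
\]
In particular $\hat f_n\le Ce^{-\beta n}$.
\end{lemma}

\begin{proof}
Fix a large integer $\ell$. The constants below do not depend on $\ell$, and we may assume that $n\ge40\ell$. We define two kinds of \emph{defects}.
\begin{itemize}
\item A window is an interval $[o,o+4\ell]\subset[0,n/4]$ with $o\in4\ell\Z$. It is a defect unless $[\tau_o,\tau_{o+4\ell}]$ has a cut $l'\in(o+\ell,o+2\ell]$ and a cut $l\in(o+2\ell,o+3\ell]$.
\item A link is an integer interval $[j,j']\subset[-1,n]$ with $j'-j\ge\ell$. It is a defect if $d_j>e^{j'-j}$, or if $j\ge0$ and block $j'-1$ meets $D_j$.
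\end{itemize}
Whether $I=[j,j']$ is a defect depends only on the normalized blocks $j,\ldots,j'-1$. The expected weight of these blocks on this event is at most $w(I)e^{-\lambda|I|}$. Here $w(I)=2\delta_\ell$ for a window, by Lemma~\ref{lem:window}. For a link, $w(I)=Ce^{-|I|/2}$, by \eqref{eq:return} and $\lambda\le1$.

Suppose that $[0,\tau_n]$ has no cut $l\le n/4$. We claim that every window meets a defect. Take a window which is not itself a defect, with cuts $l'<l$ as above. Then $l$ violates (C1) or (C2) for $[0,\tau_n]$.

If (C2) fails, some block $j\ge o+4\ell$ meets $D_l$, and the link $[l,j+1]$ is a defect.

If (C1) fails, then $U[0,\tau_o]$ or some $D_i^*$ with $i<o$ is not contained in $D_l$. All these sets lie within distance $e^o\tau_o+e^{3o}$ of $U_{\tau_o}$. On the other hand $U_{\tau_o}\in D_{l'}$, and so
\[
D_l\supset D_{l'}^*\supset B\big(U_{\tau_o},\epsilon e^{3(o+\ell)}\big).
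\]
For large $\ell$ it follows that $\sum_{j<o}e^{2j}d_j=\tau_o>e^{2o+\ell}$. Hence $d_j>e^{o+\ell-j}$ for some $j<o$, and the link $[j,o+\ell]$ is a defect. This proves the claim.

Dilate every defect by the factor $9$ about its center. The dilated intervals cover $[0,n/4-4\ell]$. By Vitali's covering lemma there are disjoint defects $I_1,\ldots,I_p$ of total length at least $(n/4-4\ell)/27\ge n/200$. For a fixed family of disjoint intervals, we use the independence of the blocks and the bound $z_k\le Ce^{-\lambda k}$ on the gaps, and obtain
\[
\E_\gamma\big[\omega^{t_\gamma}_{\tau_n};\ I_1,\ldots,I_p\text{ are defects}\big]\le Ce^{-\lambda n}\prod_{i=1}^pCw(I_i).
\]
We multiply by $\exp(\ell^{-1}(\sum_i|I_i|-n/200))\ge1$ and sum over all families. The expectation in the lemma is then at most
\[
Ce^{-\lambda n}\exp\Big(-\frac n{200\ell}+C\sum_Iw(I)e^{|I|/\ell}\Big),
\]
where the sum runs over all windows and links. This sum is at most $C\frac n\ell(\delta_\ell+\ell e^{-\ell/4})$. For $\ell$ large enough we obtain the lemma with $\beta=1/(400\ell)$.
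\end{proof}

\section{Proofs of Propositions \ref{prop:main} and \ref{prop:cross}}\label{sec:props}

\begin{proof}[Proof of Proposition \ref{prop:main}]
Part (c) is contained in Lemma~\ref{lem:const}. By scaling, it suffices to prove (a) and the bound on $h$ uniformly for $\alpha(\gamma)\le1$, with error $O(t^{-\beta})$ as $t\to\infty$. The value of $\beta>0$ may decrease from line to line.

Let $F\in\mathcal T$ have index $p$, and let $\vartheta_l=\arg V_{\tau_l}$. Define
\begin{align*}
Y_F(t)&=t^\zeta\,\E[\omega_tF(V^{(t)});A_t]\,\mathbf 1_{\{t\ge1\}},\\
b_{l,p}(\gamma)&=e^{\lambda l}\,\E_\gamma\big[\omega^{t_\gamma}_{\tau_l}e^{ip\vartheta_l};\ l\text{ is the only cut of }[0,\tau_l]\big],\\
\hat f_{l,p}&=e^{\lambda l}\,\E\big[\omega_{\tau_l}e^{ip\vartheta_l};\mathcal I_l\big].
\end{align*}
The function $Y_F$ is bounded by Lemma~\ref{lem:const}. Both sequences are $O(e^{-\beta l})$ by Lemma~\ref{lem:gap}.

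\paragraph{\textbf{Step 1.}} We show that
\begin{align}
t^\zeta\,\E_\gamma\big[\omega_t^{t_\gamma}F(V^{(t)})\big]&=\sum_{l\ge0}b_{l,p}(\gamma)Y_F(e^{-2l}t)+O(t^{-\beta}),\label{eq:first}\\
Y_F(t)&=\sum_{l\ge1}\hat f_{l,p}Y_F(e^{-2l}t)+O(t^{-\beta}).\label{eq:second}
\end{align}
Let $n$ be the largest integer with $e^{2n}\log^2t\le t$. Outside an event of probability $O(1/t)$, we have $\tau_l\le e^{2l}\log^2t$ for all $l\le n$. In particular $\tau_n\le t$.

Suppose that $[0,t]$ has no cut $l\le n/4$. Then either the same is true for $[0,\tau_n]$, or the path meets some $D_l$ with $l\le n/4$ after time $\tau_n$. By Lemma~\ref{lem:gap} and \eqref{eq:return}, these events have total weight at most $Ce^{-(\lambda+\beta)n}+Ce^{-9n/8}$. Since $\lambda\le1$, this is $O(t^{-\zeta-\beta})$ with a smaller $\beta$.

Now let the first cut be $l\le n/4$. This means that $l$ is the only cut of $[0,\tau_l]$ and that the rest of the path avoids $D_l$. The weight factorizes at $\tau_l$. The process $V'=V(\tau_l+e^{2l}\,\cdot)/V_{\tau_l}$ is standard and independent of the past. It runs for the time $e^{-2l}(t-\tau_l)$, which differs from $t_l=e^{-2l}t\ge t^{3/4}$ by at most $\log^2t$.

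We replace this time by $t_l$. By Lemmas \ref{lem:hit} and \ref{lem:late}, this changes the weight of $V'$ or its event $A$ with probability $O(t^{-2/3})$. We also replace $F(V^{(t)})$ by $e^{ip\vartheta_l}F((V')^{(t_l)})$. The function $e^{i\vartheta_l}(V')^{(t_l)}$ is $t^{-1/2}V(t\,\cdot)$ shifted in time by $\tau_l/t\le t^{-3/4}\log^2t$. So this replacement changes $F$ by $O(t^{-1/4})$ outside an event of probability $O(1/t)$.

After these changes the contribution of $l$ is $t^{-\zeta}b_{l,p}(\gamma)Y_F(t_l)$. Since $\zeta\le\frac12$, summation over $l$ gives \eqref{eq:first}. The same argument on the event $A_t$ gives \eqref{eq:second}, because $D_0\subset D_l$ at a cut.

\paragraph{\textbf{Step 2.}} We solve \eqref{eq:second}. If $p\ne0$, then $\sum_l|\hat f_{l,p}|<1$, by \eqref{eq:kesten} and because $\vartheta_l$ has no atoms. So $\sum_l|\hat f_{l,p}|e^{2\beta l}<1$ for small $\beta$, and iteration gives $Y_F(t)=O(t^{-\beta})$. In this case we put $\Phi_F=0$.

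Let $p=0$, and denote the error term in \eqref{eq:second} by $\rho(t)$. For $t\in[1,e^2)$,
\[
Y_F(e^{2k}t)=\sum_{j=0}^k\hat a_{k-j}\,\rho(e^{2j}t).
\]
The renewal sequence of an aperiodic distribution with exponential tails converges exponentially fast, see \citet{kendall}. Hence $Y_F(t)=\Phi_F(t)+O(t^{-\beta})$, where $\Phi_F$ is bounded and $\Phi_F(e^2t)=\Phi_F(t)$.

In both cases \eqref{eq:first} becomes
\begin{equation}\label{eq:periodic}
t^\zeta\,\E_\gamma\big[\omega_t^{t_\gamma}F(V^{(t)})\big]=b(\gamma)\Phi_F(t)+O(t^{-\beta}),\qquad b(\gamma)=\sum_lb_{l,0}(\gamma)\le C .
\end{equation}

\paragraph{\textbf{Step 3.}} We show that $\Phi_F$ is constant. Identify $a\in(0,1]$ with the history of duration zero with $V_0=a$. By scaling,
\[
\E_a[\omega_tF(V^{(t)})]=\E_1[\omega_{t/a^2}F(V^{(t/a^2)})].
\]
By \eqref{eq:periodic} and periodicity, this implies
\[
b(a)\Phi_F(t)=a^{2\zeta}b(1)\Phi_F(t/a^2),\qquad t>0 .
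\]
For $F=1$, part (c) shows that $b(1)\Phi_1$ is bounded above and away from zero. Iterating the last identity, we see that this forces $b(a)=a^{2\zeta}b(1)$. Hence $\Phi_F(t)=\Phi_F(t/a^2)$ for all $F$, $a$ and $t$.

\paragraph{\textbf{Step 4.}} Put $h=\Phi_1b$. By Lemma~\ref{lem:sep}, the laws of $V^{(t)}$ under $\omega_t\,d\pr/Z_t^{bm}$ are tight. By \eqref{eq:periodic} they converge to a measure $\mu$ with $\mu[F]=\Phi_F/\Phi_1$ for $F\in\mathcal T$. It is rotation invariant, since $\mu[F]=0$ for $p\ne0$. This proves (a).

For (b), apply Lemma~\ref{lem:steer} at time one. With probability at least $c_M$, no new crossing appears until $\tau_K$, and the whole curve lies in $D_K$. If the rest of the path avoids $D_K$, it does not meet this part. Therefore $\E_\gamma[\omega_t^1]\ge c_M\E[\omega_t;A_t]$, and Lemma~\ref{lem:const} gives (b).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:cross}]
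Let $H_t=\int_0^t|V_s|^{-2}ds$. We use two classical facts, see \citet[Chapter X, \S4]{ry}. First, $V_t=\exp(\xi(H_t))$ for a planar Brownian motion $\xi$. Second, $4H_t/(\log t)^2$ converges in distribution to $\sigma$. It thus suffices to prove that $N[0,t]/H_t\to\varkappa$ almost surely.

A pair $(s,u)$ is a crossing if and only if
\[
\int_{H_s}^{H_u}e^{\xi(x)+2\re\xi(x)}dx=0 .
\]
This condition involves only the increments of $\xi$ after $H_s$. So the numbers $N_j$ of crossings with $H_s\in(j,j+1]$ form a stationary ergodic sequence.

To compute the mean, let $\mathcal N_\delta(ds)$ count the crossings with $u-s\ge\delta$ according to their first time. Let $E$ be an event determined by the path up to time $a$. The Markov property and the Rice formula give
\[
\E\big[\mathcal N_\delta(a,b];E\big]=\E\Big[\int_a^b\!\!\int_\delta^\infty\phi_w(V_s)\,dw\,ds;E\Big]<\infty .
\]
By the monotone class theorem this identity extends from the sets $(a,b]\times E$ to all predictable sets, and in particular to $\{s>0:H_s\le1\}$. Letting $\delta\to0$ and using \eqref{eq:rice}, we obtain
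\[
\E[N_0]=\E\int_0^\infty\mathbf 1_{\{H_s\le1\}}\frac\varkappa{|V_s|^2}\,ds=\varkappa .
\]
The ergodic theorem gives $\limsup N[0,t]/H_t\le\varkappa$. For the lower bound, apply it to the crossings with $H_u-H_s\le K$ and let $K\to\infty$.
\end{proof}

\end{document}
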